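\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[Principalization with prime conductor]
{Principalization with prime conductor\\for cyclic fields of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


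\begin{abstract}
For a totally real number field \(K\) and a prime \(p\),
Gras has conjectured that the \(p\)-class group \(\Cl_p(K)\)
becomes principal in \(K(\mu_\ell)\) for infinitely many primes \(\ell\).
The conjecture is proved for all tamely ramified cyclic fields \(K\) of degree \(p\ge 5\),
with no restriction on the rank or the exponent of \(\Cl_p(K)\).
For \(p=3\) it is proved for the tamely ramified cyclic cubic fields
whose principal genus has a \(3\)-part that is cyclic as a Galois module.
The primes \(\ell\) that are obtained are inert in \(K\) and have positive density,
and the \(p\)-class numbers of the \(p\)-extensions of \(K\) in \(K(\mu_\ell)\)
are bounded in terms of \(K\) alone.
The proof prescribes the relations of these class groups to first order.
It then shows, by a count of modules over a dyad of two discrete valuation rings,
that suitable first order terms force the bound regardless of the higher terms.
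\end{abstract}

\maketitle

\section{Introduction}
\label{s:Intro}

By the principal ideal theorem,
the ideals of a number field \(K\) become principal in an unramified abelian extension of \(K\).
For totally real \(K\), Gras \cite{Gr1} discovered in 1997
that one can also use an extension which comes from an abelian extension of \(\Q\):
all ideals of \(K\) become principal in \(K(\mu_m)\) for some \(m\).
Further proofs and generalizations are due to
Kurihara \cite{Ku}, Bosca \cite{Bo}, and Jaulent \cite{Ja}.
The basic device is to represent a given class by a prime ideal
and to let the rational prime below it ramify.
One auxiliary prime then takes care of one class and its conjugates,
so the number of prime factors of \(m\) grows with the number of generators of the class group.

On the basis of extensive computations,
Gras \cite{Gr2} has conjectured that one prime is always enough:
\textit{for every totally real field \(K\) and every prime \(p\),
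there are infinitely many primes \(\ell\)
such that the \(p\)-class group \(\Cl_p(K)\) becomes principal in \(K(\mu_\ell)\).}
A natural test is provided by the cyclic fields of degree \(p\).
If \(p\) is odd and \(g\) primes ramify in such a field,
then \(\Cl_p(K)\) needs \(g-1\) generators as a Galois module, by genus theory.
For \(g\ge 3\) it is therefore never generated by the prime ideals above a single \(\ell\),
and the device just described cannot succeed.
For these fields, the evidence in the literature known to us is numerical.

In this article the conjecture is proved for
\textit{every cyclic field \(K\) of degree \(p\ge 5\) in which \(p\) is unramified}.
For cyclic cubic fields it is proved under an additional hypothesis.
We do not prove the conjecture for all totally real fields.
The precise statement is Theorem \ref{t:Main},
and the cases of prime degree which remain open are listed in Remark \ref{r:Open}.

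Our primes \(\ell\) are inert in \(K\),
so the ideal which ramifies is principal from the start.
Principalization is deduced instead from the structure of the class group upstairs.
Let \(E\vert K\) be the subextension of degree \(p^n\) of \(K(\mu_\ell)\vert K\).
If \(\Cl_p(E)\) is small in comparison with \(n\),
then it is annihilated by the norm element of \(\Gal(E\vert K)\),
and \(\Cl_p(K)\) becomes principal in \(E\).
This criterion is the one used by Gras \cite{Gr2},
and it goes back to Greenberg \cite{Gb} for \(\Z_p\)-extensions.
The difficulty lies in bounding \(\Cl_p(E)\).
Its relations are power series in a variable \(T\),
where \(1+T\) generates \(\Gal(E\vert K)\),
and splitting conditions on \(\ell\) give us control of their first terms only.
We must therefore find first terms which force finiteness \textit{for all} higher terms.

We start in \S\ \ref{s:Pres} with a presentation of \(\Cl_p(K)\)
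in terms of the ramified primes.
The algebraic core of the article is \S\ \ref{s:Stable},
where first terms with the required property, called \textit{stable pairs}, are shown to exist.
The problem is split into primary components in \S\ \ref{ss:Obs}.
It is solved by an explicit construction for the invertible components in \S\ \ref{ss:Unit},
and by a counting argument for the nilpotent component in \S\ \ref{ss:Nil}.
In \S\ \ref{s:Embed} we solve an embedding problem with one auxiliary prime,
and in \S\ \ref{s:Main} we use it to realize a stable pair and to prove the theorem.
The results which we take from the literature are stated in the Appendix.

\section{The \(p\)-class group and the ramified primes}
\label{s:Pres}

Throughout, \(p\) is an odd prime and \(K\) is a cyclic field of degree \(p\)
in which \(p\) is unramified.
The ramified primes are \(q_1,\ldots,q_g\),
and \(\mathfrak{q}_i\) is the prime ideal of \(K\) above \(q_i\).
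For a primitive \(p\)th root of unity \(\zeta\) we put
\[
\OO=\Z_p[\zeta],\qquad \pi=\zeta-1,\qquad
\Lambda=\OO[[T]],\qquad \gamma=1+T,\qquad \MM=(\pi,T).
\]
Thus \(\OO/\pi\OO=\Lambda/\MM=\F_p\).
We fix a character \(\rho:G_\Q\to\langle\zeta\rangle\) with kernel \(G_K\).
For each \(i\) we fix a decomposition group \(D_i\le G_\Q\) at \(q_i\),
an inertia element \(x_i\in D_i\) with \(\rho(x_i)=\zeta\),
and a Frobenius element \(y_i\in D_i\) with \(\rho(y_i)=1\).
Then
\begin{equation}
\label{e:Local}
\Gal\bigl(K_{\mathfrak{q}_i}\Q_{q_i}^{\mathrm{ur}}\vert\Q_{q_i}\bigr)
=\langle x_i\rangle\times\overline{\langle y_i\rangle}\simeq\Z/p\Z\times\widehat{\Z}.
\end{equation}
All homomorphisms and cocycles of profinite groups are continuous.

\begin{lemma}
\label{l:Gen}
Let \(G_\Q\) act on a finitely generated \(\Lambda\)-module through scalars in \(1+\MM\),
let \(u\) be a \(1\)-cocycle with values in this module,
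and let \(U\) be the \(\Lambda\)-span of the values of \(u\).
Choose one inertia group for each prime number.
Then \(U\) is spanned by the values of \(u\) on these groups.
\end{lemma}

\begin{proof}
Let \(U^\prime\) be the span of the latter values.
The cocycle induces a homomorphism from \(G_\Q\) onto \(U/(U^\prime+\MM U)\)
which is unramified at all primes.
It is trivial by Minkowski's theorem,
and Nakayama's lemma gives \(U=U^\prime\).
\end{proof}

The group \(A=\Cl_p(K)\) is annihilated by the norm of \(K\vert\Q\).
So it is an \(\OO\)-module on which \(G_\Q\) acts through \(\rho\),
and \(\pi A\) is the \(p\)-part of the principal genus.
Let \(\mathrm{F}_p^1(K)\) be the Hilbert \(p\)-class field of \(K\).
Then \(\Gal(\mathrm{F}_p^1(K)\vert\Q)=A\rtimes\langle x_g\rangle\),
and the projection to the first factor is a cocycle \(c_0:G_\Q\to A\).
We enlarge it by setting
\[
\tilde{A}=A\oplus\OO,\qquad
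\tilde{c}(t)=\Bigl(c_0(t),\frac{\rho(t)-1}{\pi}\Bigr)\quad\text{for }t\in G_\Q.
\]
This is again a cocycle, and \(\tilde{c}(y_i)=([\mathfrak{q}_i],0)\).

Let \(M=\OO^g\) have the basis \(e_1,\ldots,e_g\).
Define an \(\OO\)-linear map \(\theta:M\to\tilde{A}\) by \(\theta(e_i)=\tilde{c}(x_i)\).
It is surjective, by Lemma \ref{l:Gen} with \(T\) acting as zero.
Hence we can fix \(Y\in\End_\OO(M)\) such that
\[
\theta(Ye_i)=\tilde{c}(y_i)\quad\text{for }1\le i\le g.
\]
Let \(\varepsilon:M\to\OO\) be the second component of \(\theta\).
Then \(\varepsilon(e_i)=1\) and \(\varepsilon Y=0\).

\begin{proposition}
\label{p:Pres}
The map \(\theta\) induces an isomorphism \(M/\pi YM\simeq\tilde{A}\).
Consequently, \(M/YM\simeq\pi A\oplus\OO\),
and \(\varepsilon\) maps the torsion free quotient of \(M/YM\) isomorphically onto \(\OO\).
\end{proposition}

\begin{proof}
By Theorem \ref{t:CFT} (1), the kernel \(A[\pi]\) of \(\pi\) on \(A\) has order \(p^{g-1}\)
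and is generated by the classes \([\mathfrak{q}_i]\).
So \(\pi YM\subseteq\ker\theta\).
Moreover, \(\tilde{A}/\pi\tilde{A}\) has dimension \(g\), whence \(\ker\theta\subseteq\pi M\).
If \(\pi v\in\ker\theta\), then \(\theta(v)\in A[\pi]=\theta(YM)\).
Thus \(\ker\theta\subseteq\pi YM+\pi\ker\theta\),
and \(\ker\theta=\pi YM\) by Nakayama's lemma.
Finally, \(M/YM\simeq\pi M/\pi YM\simeq\pi\tilde{A}\).
\end{proof}

\begin{remark}
\label{r:Redei}
The \(j\)th coordinate of \(\tilde{c}\) in \(\tilde{A}/\pi\tilde{A}=\F_p^g\)
is a character of order \(p\) and conductor \(q_j\).
So \(Y\) modulo \(\pi\) is the R\'edei matrix of \(K\):
for \(j\ne i\), the \(j\)th coordinate of \(Ye_i\) vanishes modulo \(\pi\)
if and only if \(q_i\) is a \(p\)th power modulo \(q_j\).
By Proposition \ref{p:Pres}, the minimal number of generators of the \(\OO\)-module \(\pi A\)
is \(g-1\) minus the rank of this matrix.
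\end{remark}

\section{Searching for stable pairs}
\label{s:Stable}

We regard \(M\) as a subset of \(\Lambda^g\).
For \(Z\in\End_\OO(M)\) we put
\begin{equation}
\label{e:Rel}
r_i=Te_i-\pi(Ye_i+TZe_i)\in\Lambda^g\quad\text{for }1\le i\le g.
\end{equation}
These elements will express that \(x_i\) and \(y_i\) commute.
They are linearized forms of the local relations
in Koch's presentations of Galois groups \cite{Ko}.

\begin{definition}
\label{d:Stable}
Let \(Z\in\End_\OO(M)\) and \(\sigma\in M\).
A quotient \(X\) of the \(\Lambda\)-module \(\Lambda^g\) is \textit{admissible} for \((Z,\sigma)\)
if the images of \(r_1,\ldots,r_g\) lie in \(\pi T^2X\)
and the image of \(\sigma\) lies in \(TX\).
The pair \((Z,\sigma)\) is \textit{stable} if \(\varepsilon(\sigma)=1\)
and there is an integer \(b\) such that \(\MM^bX=0\) for all admissible quotients \(X\).
\end{definition}

\begin{theorem}
\label{t:Stable}
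(Existence of stable pairs)

Suppose that \(p\ge 5\), or that \(p=3\) and \(\pi A\) is a cyclic \(\OO\)-module.
Then a stable pair exists.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Reduction to primary components}
\label{ss:Obs}

Let \(R=\OO[\tau]\) be a polynomial ring, and put \(s=\pi\tau\).
We make \(M\) into an \(R\)-module by letting \(\tau\) act as \(Y\).
By Hensel's lemma,
\[
M=\bigoplus_f M_f,
\]
where \(f\) runs over the monic irreducible polynomials in \(\F_p[\tau]\),
and \(M_f\) is an \(R\)-submodule such that \(M_f/\pi M_f\) is annihilated by a power of \(f\).
For \(f\ne\tau\), the map \(Y\) is invertible on \(M_f\), so \(\varepsilon(M_f)=0\).
Hence \(\varepsilon(M_\tau)=\OO\).

\begin{definition}
\label{d:Obs}
Let \(Z_f\in\End_\OO(M_f)\) and \(\sigma_f\in M_f\).
An \textit{obstruction} to \((Z_f,\sigma_f)\) consists of
a non-zero \(R\)-module \(H\), free of finite rank over \(\OO\), on which \(\tau\) is injective,
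and an \(\OO\)-linear surjection \(\xi:M_f\to H\) such that
\begin{equation}
\label{e:Obs}
\tau\xi(v)\equiv\xi(Yv)+s\,\xi(Z_fv)\pmod{s^2H}\quad\text{for all }v\in M_f,
\qquad\text{and}\qquad \xi(\sigma_f)\in sH.
\end{equation}
\end{definition}

By the first condition, the induced map \(M_f\to H/sH\) is \(R\)-linear.

\begin{proposition}
\label{p:Red}
Suppose that for each \(f\) a pair \((Z_f,\sigma_f)\) without obstruction is given,
and that \(\varepsilon(\sigma_\tau)=1\).
Then \(Z=\bigoplus_fZ_f\) and \(\sigma=\sum_f\sigma_f\) form a stable pair.
\end{proposition}

\begin{proof}
We first show that every admissible quotient \(X\) is finite.
The relations (\ref{e:Rel}) give \(TX\subseteq\pi X\), so \(X/\pi X=X/\MM X\).
Since \(X\) is compact, \(M\to X\) is surjective.

Assume that \(X\) is infinite.
Choose a simple quotient of the \(\OO[1/p][T]\)-module \(X[1/p]\).
Let \(H\) be the image of \(X\) in it, and let \(\xi:M\to H\) be the resulting surjection.
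Then \(H\) is non-zero and free over \(\OO\), and \(TH\subseteq\pi H\).
So \(H\) is an \(R\)-module on which \(\tau\) acts as \(T/\pi\) and \(s\) acts as \(T\).
Dividing the relations by \(\pi\), we obtain
\[
\tau\xi(v)\equiv\xi(Yv)+s\,\xi(Zv)\pmod{s^2H}\quad\text{for all }v\in M,
\qquad\text{and}\qquad \xi(\sigma)\in sH.
\]
If \(\tau H=0\), then \(\xi Y=0\) and \(\xi(\sigma)=0\).
By Proposition \ref{p:Pres}, \(\xi\) then factors through \(\varepsilon\),
and \(\varepsilon(\sigma)=1\) gives the contradiction \(\xi=0\).
Since \(H[1/p]\) is simple, \(\tau\) is therefore injective on \(H\).

The image of \(R\) in \(\End_\OO(H)\) is a domain which is finite over \(\OO\), hence local.
So the \(R\)-linear map \(M\to H/sH\) vanishes on all components of \(M\) but one, say \(M_f\).
By Nakayama's lemma \(\xi(M_f)=H\), and \(\xi(\sigma_f)\equiv\xi(\sigma)\equiv 0\pmod{sH}\).
This is an obstruction to \((Z_f,\sigma_f)\), contrary to our assumption.

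It remains to find a uniform exponent \(b\).
Every admissible quotient is a quotient of one of the admissible modules
\[
X(w)=\Lambda^g/\langle\sigma+Tw_0,\ r_1+\pi T^2w_1,\ldots,r_g+\pi T^2w_g\rangle,
\qquad w=(w_0,\ldots,w_g)\in(\Lambda^g)^{g+1}.
\]
Each \(X(w)\) is finite, so \(\MM^bX(w)=0\) for some \(b=b(w)\).
If \(w^\prime\equiv w\) modulo \(\MM^{b+1}\),
then \(X(w^\prime)/\MM^{b+1}X(w^\prime)=X(w)\),
and \(\MM^bX(w^\prime)=0\) by Nakayama's lemma.
As \((\Lambda^g)^{g+1}\) is compact, a single \(b\) serves for all \(w\).
\end{proof}

Table \ref{tab:Cases} shows how the components are treated.

\begin{table}[ht]
\caption{Pairs \((Z_f,\sigma_f)\) without obstruction}
\label{tab:Cases}
\begin{center}
\begin{tabular}{|c|l|l|c|}
\hline
 \(f\) & hypothesis & choice of the pair & probability of an obstruction \\
\hline
 \(f\ne\tau\) & none & explicit, \S\ \ref{ss:Unit} & --- \\
 \(f=\tau\) & \(p\ge 5\) & random, \S\ \ref{ss:Nil} & \(\le 5/7\) \\
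 \(f=\tau\) & \(p=3\), \(\pi A\) cyclic & random, \S\ \ref{ss:Nil} & \(\le 3/4\) \\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The components with \(f\ne\tau\)}
\label{ss:Unit}

Here we link the cyclic summands into a chain,
in the spirit of Heymann's lemma in control theory \cite{He}.

\begin{proposition}
\label{p:Unit}
For every \(f\ne\tau\) there is a pair \((Z_f,\sigma_f)\) without obstruction.
\end{proposition}

\begin{proof}
We may assume \(M_f\ne 0\). Write
\[
M_f/\pi M_f=\bigoplus_{j=1}^k\F_p[\tau]\,\bar{v}_j,
\]
where \(\bar{v}_j\) has annihilator \((f^{a_j})\) and \(a_1\ge\ldots\ge a_k\ge 1\).
Let \(F\in R\) be a monic lift of \(f\).
Lift the vectors \(\tau^i\bar{v}_j\), \(0\le i<a_j\deg f\), to an \(\OO\)-basis \((v_{j,i})\) of \(M_f\),
and put \(v_j=v_{j,0}\) and \(v_{k+1}=0\).
There is a unique \(C\in\End_\OO(M_f)\) with
\[
C^iv_j=v_{j,i}\quad\text{for }0\le i<a_j\deg f,
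\qquad F(C)^{a_j}v_j=\pi v_{j+1}.
\]
It satisfies \(C\equiv Y\) modulo \(\pi\).
Since \(Y\) is invertible on \(M_f\), we can define \(Z_f\) by \(C=Y+\pi YZ_f\).
We put \(\sigma_f=v_1\).

Assume that \((H,\xi)\) is an obstruction.
As \(H/\pi H\) is a quotient of the \(R\)-module \(M_f/\pi M_f\),
the element \(\tau\) is invertible on \(H\), and \(sH=\pi H\).
Thus (\ref{e:Obs}) says that
\[
\xi(Cv)\equiv\tau\xi(v)\pmod{\pi^2H}\quad\text{for all }v\in M_f,
\qquad\text{and}\qquad\xi(v_1)\in\pi H.
\]
Suppose that \(\xi(v_1),\ldots,\xi(v_j)\in\pi H\).
Then \(H/\pi H\) is generated over \(R\) by the images of the \(v_i\) with \(i>j\).
Since \(a_i\le a_j\) for these \(i\), we get \(F(\tau)^{a_j}H\subseteq\pi H\), and so
\[
\pi\xi(v_{j+1})\equiv F(\tau)^{a_j}\xi(v_j)\equiv 0\pmod{\pi^2H}.
\]
Hence \(\xi(v_{j+1})\in\pi H\).
By induction \(H=\pi H\), which is impossible.
\end{proof}

\subsection{The component with \(f=\tau\)}
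\label{ss:Nil}

We choose \(Z_\tau\) at random in \(\End_\OO(M_\tau)\),
and independently \(\sigma_\tau\) at random among the elements of \(M_\tau\)
with \(\varepsilon(\sigma_\tau)\in\OO^\times\).
In both cases we use the normalized Haar measure.
Let \(\mathcal{N}\) be the set of isomorphism classes of the finite \(R\)-modules \(H/sH\),
where \((H,\xi)\) is an obstruction to some such pair.

\begin{proposition}
\label{p:Count}
The pairs \((Z_\tau,\sigma_\tau)\) which have an obstruction lie in a set of probability at most
\begin{equation}
\label{e:Mass}
\Omega=\sum_{N\in\mathcal{N}}\frac{\lvert\End_R(N)\rvert}{\lvert\Aut_R(N)\rvert}\cdot\frac{1}{\lvert N\rvert}.
\end{equation}
\end{proposition}

\begin{proof}
Fix \(N\in\mathcal{N}\).
By a \textit{lift} of \(N\) we mean an \(R\)-module \(N^\prime\) with \(s^2N^\prime=0\),
together with an isomorphism \(N^\prime/sN^\prime\simeq N\),
such that multiplication by \(s\) induces an isomorphism \(N\to sN^\prime\).
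We denote the latter isomorphism by \(s\) as well.
If \((H,\xi)\) is an obstruction and \(H/sH\simeq N\), then \(H/s^2H\) is a lift of \(N\).

\textit{Step 1. The module \(N\) has at most \(\lvert\End_R(N)\rvert\) lifts, up to isomorphism over \(N\).}

We have \(N\simeq H_0/sH_0\) for an \(R\)-module \(H_0\) which is free over \(\OO\), say of rank \(k\).
The characteristic matrix \(\Phi\in\End_R(R^k)\) of \(\tau\) on \(H_0\) presents \(H_0\).
So there is a surjection \(\beta:R^k\to N\) with kernel \(\Phi R^k+sR^k\).

Given a lift \(N^\prime\), lift \(\beta\) to \(\beta^\prime:R^k\to N^\prime\), which is again surjective.
Then \(\beta^\prime\Phi=s\eta\) for a unique \(\eta\in\Hom_R(R^k,N)\).
Write \(\eta=\beta\Theta\) with \(\Theta\in\End_R(R^k)\).
Then \(\beta^\prime\) factors through
\[
R^k/\bigl((\Phi-s\Theta)R^k+s^2R^k\bigr).
\]
This module is annihilated by \(s^2\) and reduces to \(N\) modulo \(s\),
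so its order is at most \(\lvert N\rvert^2=\lvert N^\prime\rvert\).
Hence it is isomorphic to \(N^\prime\), and \(\eta\) determines the lift.

For \(\delta\in\Hom_R(R^k,N)\), replacing \(\beta^\prime\) by \(\beta^\prime+s\delta\)
replaces \(\eta\) by \(\eta+\delta\Phi\).
So the number of lifts is at most the order of the cokernel
of the endomorphism \(\delta\mapsto\delta\Phi\) of the finite group \(\Hom_R(R^k,N)\).
The cokernel has the same order as the kernel, which is \(\End_R(N)\).

\textit{Step 2. Obstructions with a given reduction.}

Fix an \(R\)-linear surjection \(\bar{\xi}:M_\tau\to N\).
Consider the pairs having an obstruction \((H,\xi)\)
for which some isomorphism \(H/sH\simeq N\) carries the reduction of \(\xi\) to \(\bar{\xi}\).
In the lift \(N^\prime=H/s^2H\), the first condition of (\ref{e:Obs}) reads
\[
s\,(\bar{\xi}Z_\tau)=\tau\xi-\xi Y.
\]
For a fixed lift \(N^\prime\), any two \(\OO\)-linear maps \(M_\tau\to N^\prime\) lifting \(\bar{\xi}\)
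differ by \(s\delta\) with \(\delta\in\Hom_\OO(M_\tau,N)\).
So \(\bar{\xi}Z_\tau\) is confined to one coset of the image of the endomorphism
\[
\delta\longmapsto\tau\delta-\delta Y\quad\text{of }\Hom_\OO(M_\tau,N).
\]
The kernel of this endomorphism is \(\Hom_R(M_\tau,N)\),
so its image has index \(\lvert\Hom_R(M_\tau,N)\rvert\).
Since \(\bar{\xi}\) is surjective, \(\bar{\xi}Z_\tau\) is uniformly distributed in \(\Hom_\OO(M_\tau,N)\).
By Step 1, \(Z_\tau\) is thus confined to a set of probability at most
\(\lvert\End_R(N)\rvert/\lvert\Hom_R(M_\tau,N)\rvert\).

The second condition of (\ref{e:Obs}) is \(\bar{\xi}(\sigma_\tau)=0\).
Let \(\bar{\varepsilon}\) be the reduction of \(\varepsilon\) modulo \(\pi\).
If \(\bar{\varepsilon}\) vanishes on \(\ker\bar{\xi}\), this condition never holds.
Otherwise \((\bar{\varepsilon},\bar{\xi}):M_\tau\to\F_p\times N\) is surjective,
and the condition holds with probability \(1/\lvert N\rvert\).
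The pairs under consideration therefore lie in a set of probability at most
\[
\frac{\lvert\End_R(N)\rvert}{\lvert\Hom_R(M_\tau,N)\rvert\cdot\lvert N\rvert}.
\]

\textit{Step 3. Summation.}

The set of pairs considered in Step 2 depends only on the orbit of \(\bar{\xi}\) under \(\Aut_R(N)\).
This group acts freely on the surjections,
so there are at most \(\lvert\Hom_R(M_\tau,N)\rvert/\lvert\Aut_R(N)\rvert\) orbits.
Summation over the orbits and over \(N\) gives (\ref{e:Mass}).
\end{proof}

\begin{proposition}
\label{p:Mass}
If \(p\ge 5\), then \(\Omega\le 5/7\).
If \(p=3\) and \(\pi A\) is cyclic, then \(\Omega\le 3/4\).
\end{proposition}

\begin{proof}
Every \(N\in\mathcal{N}\) is a non-zero finite quotient of \(M_\tau\) annihilated by \(s\).
So it is a module over the dyad \(S=\OO[[\tau]]/(\pi\tau)\).
Put \(\kappa=p/(p-1)\).
If \(N\) is a direct sum of \(k\) indecomposable modules,
then \(\End_R(N)\) modulo its radical is a product of matrix rings over finite fields of characteristic \(p\),
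whose sizes add up to \(k\).
Counting units gives
\begin{equation}
\label{e:Units}
\lvert\End_R(N)\rvert/\lvert\Aut_R(N)\rvert\le\kappa^k.
\end{equation}

First let \(p\ge 5\).
Since \(\pi\) is injective on \(H\), the kernel of \(\pi\) on \(N=H/\pi\tau H\) is \(\tau N\).
This property passes to each indecomposable summand \(I\) of \(N\),
so the lengths of \(\pi I\) and \(\tau I\) add up to the length of \(I\).
By Theorem \ref{t:Dyad}, \(I\) is a band module.

A cyclic word of length \(n\) containing both letters can be rotated so as to begin with \(\pi\tau\).
Hence there are at most \(2^{n-2}\) such words.
There are \((p-1)p^{d-1}\) monic polynomials of degree \(d\) over \(\F_p\) with non-zero constant term.
Summing over all band modules \(I\), we find
\[
\sum_I\frac{\kappa}{\lvert I\rvert}
\le\sum_{n\ge 2}\sum_{d\ge 1}\frac{2^{n-2}p^d}{p^{nd}}
=\sum_{n\ge 2}\frac{2^{n-2}}{p^{n-1}-1}
\le\sum_{n\ge 2}\frac{2^{n-2}}{(p-1)p^{n-2}}
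=\frac{p}{(p-1)(p-2)}\le\frac{5}{12}.
\]
By (\ref{e:Units}), the modules with \(k\) indecomposable summands
contribute at most \((5/12)^k\) to \(\Omega\).
Thus \(\Omega\le\sum_{k\ge 1}(5/12)^k=5/7\).

Now let \(\pi A\) be cyclic.
By Proposition \ref{p:Pres}, \(M_\tau/(\pi,\tau)M_\tau\) has dimension at most \(2\).
The image of \(\sigma_\tau\) in this space is non-zero, because \(\varepsilon(\sigma_\tau)\) is a unit.
For an obstruction \((H,\xi)\), the module \(H/sH\) is a quotient of \(M_\tau/R\sigma_\tau\).
So \(H\) is cyclic over \(R\), by Nakayama's lemma.
Thus \(H\simeq R/(F)\) for a monic polynomial \(F\equiv\tau^j\) modulo \(\pi\),
with \(F(0)=u\pi^i\), where \(i,j\ge 1\) and \(u\in\OO^\times\).
Then \(N\simeq S/(\tau^j+u\pi^i)\).
This module has order \(p^{i+j}\) and depends only on \(i\), \(j\), and \(u\) modulo \(\pi\).
Therefore
\[
\Omega\le\kappa\,(p-1)\sum_{i,j\ge 1}p^{-i-j}=\frac{p}{(p-1)^2},
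\]
which is \(3/4\) for \(p=3\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Stable}]
By Propositions \ref{p:Count} and \ref{p:Mass},
some pair \((Z_\tau,\sigma_\tau)\) with \(\varepsilon(\sigma_\tau)\in\OO^\times\) has no obstruction.
Multiplying \(\sigma_\tau\) by a unit does not affect (\ref{e:Obs}),
so we may assume \(\varepsilon(\sigma_\tau)=1\).
Now apply Propositions \ref{p:Unit} and \ref{p:Red}.
\end{proof}

\section{An embedding problem with one auxiliary prime}
\label{s:Embed}

The following proposition uses the familiar technique of auxiliary primes,
as in the theorem of Scholz and Reichardt \cite[Ch. IX, \S\ 6]{NSW}
and in the work of Gras and Munnier \cite{GM} and of Ramakrishna \cite{Ra}.
We include the proof, because we need a version with one prime and a prescribed Frobenius element.

\begin{proposition}
\label{p:Embed}
Let \(P\) be a finite \(p\)-group with an abelian normal subgroup \(B\).
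Let \(\bar{\psi}:G_\Q\to P/B\) be a homomorphism which is unramified outside \(\{q_1,\ldots,q_g\}\),
and let \(\psi_i:D_i\to P\) be a lift of its restriction to \(D_i\), for each \(i\).
Let \(G_\Q\) act on \(B\) through \(\bar{\psi}\).
Suppose that \(m\in B\) generates \(B\) as a \(G_\Q\)-module,
and that \(\lambda_0\in G_\Q\) fixes \(m\).

Then, for every \(\nu\), there is a set of positive density of primes \(\ell\equiv 1\pmod{p^\nu}\)
for each of which \(\bar{\psi}\) has a lift \(\psi:G_\Q\to P\) with the following properties.
\begin{enumerate}
\item \(\psi\) is unramified outside \(\{q_1,\ldots,q_g,\ell\}\).
\item The restriction of \(\psi\) to \(D_i\) is conjugate to \(\psi_i\) by an element of \(B\), for each \(i\).
\item For a suitable decomposition group \(D_\ell\) at \(\ell\),
the image of the inertia group under \(\psi\) is \(\langle m\rangle\),
and a Frobenius element \(\lambda\in D_\ell\) satisfies \(\bar{\psi}(\lambda)=\bar{\psi}(\lambda_0)\).
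\end{enumerate}
\end{proposition}

\begin{proof}
We may increase \(\nu\) so that \(p^\nu\) annihilates \(B\).
Put \(B^\ast=\Hom(B,\mu_{p^\nu})\).
Let \(L_0\) be the fixed field of \(\ker\bar{\psi}\), and let \(L=L_0(\mu_{p^\nu})\).
Complex conjugation is trivial on \(L_0\), since \(p\) is odd.
So it is central in \(\Gal(L\vert\Q)\) and acts on \(B^\ast\) as \(-1\).
Hence \(H^1(\Gal(L\vert\Q),B^\ast)=0\), and
\begin{equation}
\label{e:Res}
H^1(G_\Q,B^\ast)\longrightarrow\Hom(G_L,B^\ast)\quad\text{is injective.}
\end{equation}
By Chebotarev's theorem, a class in \(H^1(G_\Q,B^\ast)\) which is locally trivial everywhere is thus trivial.
By Theorem \ref{t:PT} (1), the same holds for \(H^2(G_\Q,B)\).

The homomorphism \(\bar{\psi}\) lifts locally everywhere:
at the \(q_i\) by assumption, and at the other places because it is unramified there.
So its obstruction class in \(H^2(G_\Q,B)\) vanishes, and it has a global lift \(\psi_0\).
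Let \(\Sigma\) consist of \(p\), \(\infty\), the \(q_i\), and the primes at which \(\psi_0\) ramifies.
For \(v\in\Sigma\), let \(\psi_v\) be \(\psi_i\) if \(v=q_i\), and an unramified local lift otherwise.
Write \(\psi_v=d_v\psi_0\) with a local \(1\)-cocycle \(d_v\) with values in \(B\).
On the finite group \(V=H^1(G_\Sigma,B^\ast)\) of classes unramified outside \(\Sigma\) we define
\[
\omega:V\to p^{-\nu}\Z/\Z,\qquad \omega(\alpha)=\sum_{v\in\Sigma}\inv_v(d_v\cup\alpha).
\]

Fix an isomorphism \(\iota:\mu_{p^\nu}\to p^{-\nu}\Z/\Z\).
If \(\varphi\in G_\Q\) fixes \(m\) and \(\mu_{p^\nu}\) pointwise, then
\[
\omega_\varphi(\alpha)=\iota\bigl(\alpha(\varphi)(m)\bigr)
\]
does not depend on the cocycle representing \(\alpha\in V\),
and \(\omega_{\varphi\varphi^\prime}=\omega_\varphi+\omega_{\varphi^\prime}\).
We claim that every character of \(V\) is of the form \(\omega_\varphi\) with \(\varphi\in G_L\).
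Indeed, suppose that \(\omega_\varphi(\alpha)=0\) for all \(\varphi\in G_L\).
The subgroup \(\alpha(G_L)\) of \(B^\ast\) is stable under \(G_\Q\) and annihilates \(m\).
So it annihilates \(B\), and \(\alpha=0\) by (\ref{e:Res}).

Since \(L_0\) is unramified at \(p\), it is linearly disjoint from \(\Q(\mu_{p^\nu})\).
So some element of \(G_\Q\) agrees with \(\lambda_0\) on \(L_0\) and fixes \(\mu_{p^\nu}\) pointwise.
Multiplying it by an element of \(G_L\),
we obtain \(\varphi\) with these two properties and with \(\omega_\varphi=\omega\).
Let \(L^\prime\vert\Q\) be a finite Galois extension which contains \(L\)
and on whose absolute Galois group all classes of \(V\) vanish.
We take for \(\ell\) any prime outside \(\Sigma\), unramified in \(L^\prime\),
which has a decomposition group \(D_\ell\)
with a Frobenius element \(\lambda\) that agrees with \(\varphi\) on \(L^\prime\).
These primes have positive density and satisfy \(\ell\equiv 1\pmod{p^\nu}\).

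Let \(\chi_\ell:D_\ell\to\Z/p^\nu\Z\) be a character which is surjective on the inertia group.
Since \(D_\ell\) fixes \(m\), the map \(d_\ell=\chi_\ell\cdot m\) is a cocycle.
For \(\alpha\in V\) we have \(d_\ell\cup\alpha=\chi_\ell\cup\alpha(\cdot)(m)\),
where \(\alpha(\cdot)(m)\) is an unramified homomorphism \(D_\ell\to\mu_{p^\nu}\).
By local duality, the cup product with \(\chi_\ell\)
maps the group of these homomorphisms isomorphically onto \(p^{-\nu}\Z/\Z\).
After multiplying \(\chi_\ell\) by a unit, we therefore have
\[
\inv_\ell(d_\ell\cup\alpha)=-\omega_\varphi(\alpha)=-\omega(\alpha)\quad\text{for all }\alpha\in V.
\]
By Theorem \ref{t:PT} (2), there is a cocycle \(d:G_\Q\to B\), unramified outside \(\Sigma\cup\{\ell\}\),
which is cohomologous to \(d_v\) at each \(v\in\Sigma\)
and agrees with \(d_\ell\) on the inertia group of \(D_\ell\).
The lift \(\psi=d\psi_0\) has the three properties.
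\end{proof}

\section{Principalization in \(K(\mu_\ell)\)}
\label{s:Main}

For a prime \(\ell\equiv 1\pmod{p^r}\),
we denote by \(k_r=k_r(\ell)\) the subfield of degree \(p^r\) of \(\Q(\mu_\ell)\).

\begin{theorem}
\label{t:Main}
(Gras's conjecture for tame cyclic fields of degree \(p\))

Let \(K\) be a cyclic field of odd prime degree \(p\) in which \(p\) is unramified.
If \(p=3\), suppose that the \(3\)-part of the principal genus of \(K\) is cyclic as a Galois module.
Then there are integers \(n\) and \(C\), depending only on \(K\), such that, for every \(\nu\ge n\),
the following statements hold for all primes \(\ell\) in a set of positive density.
\begin{enumerate}
\item \(\ell\equiv 1\pmod{2p^\nu}\), and \(\ell\) is inert in \(K\).
\item \(\lvert\Cl_p(Kk_r)\rvert\le C\) whenever \(p^r\) divides \(\ell-1\).
\item Every class of \(\Cl_p(K)\) becomes principal in \(Kk_n\), and hence in \(K(\mu_\ell)\).
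\end{enumerate}
\end{theorem}

For the proof, we fix a stable pair \((Z,\sigma)\), which exists by Theorem \ref{t:Stable}.
Let \(b\ge 0\) be an exponent as in Definition \ref{d:Stable}.
Choose \(a\ge 1\) with \(\pi^aA=0\), and put
\[
n=a+b.
\]

\subsection{The choice of \(\ell\)}
\label{ss:Choice}

Consider the finite \(\Lambda\)-module
\[
W=\Lambda^g/J,\qquad J=\langle r_1,\ldots,r_g,\ T\sigma\rangle+T^2\Lambda^g+p^n\Lambda^g.
\]
Then \(\gamma^{p^n}\) acts trivially on \(W\).
By Proposition \ref{p:Pres}, \(\theta\) identifies \(W/TW\) with \(\tilde{A}/p^n\tilde{A}\).
We form the group
\[
P=W\rtimes\bigl(\langle\zeta\rangle\times\Z/p^n\Z\bigr),
\]
where \((z,k)\) acts on \(W\) as \(z\gamma^k\).
Since \(T^2W=0\), the subgroup \(B=\{(w,1,k)\mid w\in TW,\ k\in\Z/p^n\Z\}\) is abelian.
It is normal, with quotient \(P/B=(W/TW)\rtimes\langle\zeta\rangle\).
We define \(\bar{\psi}:G_\Q\to P/B\) by \(\bar{\psi}(t)=(\tilde{c}(t),\rho(t))\).
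This homomorphism factors through \(\Gal(\mathrm{F}_p^1(K)\vert\Q)\).

The element \((e_i,\zeta,0)\) of \(P\) has order \(p\).
It commutes with \((v,1,1)\) if and only if \(Te_i=\pi v\).
Since \(r_i\in J\), we obtain from (\ref{e:Local}) a local lift \(\psi_i\) of \(\bar{\psi}\) with
\[
\psi_i(x_i)=(e_i,\zeta,0),\qquad \psi_i(y_i)=(Ye_i+TZe_i,1,1).
\]

Let \(m=(0,1,1)\in B\).
Its conjugate by \((w,z,k)\) is \((-Tw,1,1)\).
So the \(G_\Q\)-module generated by \(m\) contains all the \(Te_i\).
As \(x_1\) acts on \(TW\) by \(\zeta\), this module contains \(TW\), and it is thus equal to \(B\).

Since \(\varepsilon(\sigma)=1\) and \(c_0\) maps \(G_K\) onto \(A\),
there is \(\lambda_0\in G_Kx_g\) with \(\tilde{c}(\lambda_0)=\theta(\sigma)\).
It fixes \(m\), because \(T\sigma\in J\).

Now let \(\ell\), \(\psi\), \(D_\ell\), and \(\lambda\) be given by Proposition \ref{p:Embed}.
Then \(\rho(\lambda)=\zeta\), so statement (1) of the theorem holds.
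Write
\[
\psi(t)=(h(t),\rho(t),\chi(t)),
\]
and choose an inertia element \(x_0\in D_\ell\) with \(\psi(x_0)=m\).
The character \(\chi\) is unramified outside \(\ell\), and \(\chi(x_0)=1\).
So its fixed field is \(k_n\).
The map \(h:G_\Q\to W\) is a cocycle for the action through \(\rho\gamma^\chi\),
and it vanishes on the inertia group of \(D_\ell\).
By properties (2) and (3) of Proposition \ref{p:Embed},
there are integers \(j_i\) and elements \(w_i\in W\) such that
\begin{equation}
\label{e:Values}
\begin{gathered}
h(x_i)=\gamma^{j_i}e_i-\pi Tw_i,\qquad
h(y_i)=\gamma^{j_i}(Ye_i+TZe_i),\qquad
\chi(y_i)=1,\\
h(\lambda)\equiv\sigma\pmod{TW}.
\end{gathered}
\end{equation}

\subsection{The structure of \(\Cl_p(Kk_r)\)}
\label{ss:Structure}

Let \(r\ge n\) be such that \(p^r\) divides \(\ell-1\).
Put \(E=Kk_r\) and \(X=\Cl_p(E)\).
By Theorem \ref{t:CFT} (2), \(\Cl_p(k_r)\) is trivial,
so the norm element of \(\Gal(E\vert k_r)\) annihilates \(X\).
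We make \(X\) into a \(\Lambda\)-module by letting \(\zeta\) act as \(x_1\) and \(\gamma\) as \(x_0\).
Let \(\chi_r:G_\Q\to\Z/p^r\Z\) be the character of \(k_r\) with \(\chi_r(x_0)=1\).
It reduces to \(\chi\) modulo \(p^n\),
and \(G_\Q\) acts on both \(X\) and \(W\) through \(\rho\gamma^{\chi_r}\).
Since \(\ell\) is inert in \(K\), Theorem \ref{t:CFT} (2) shows that the norm induces an isomorphism
\begin{equation}
\label{e:Coinv}
X/TX\simeq A.
\end{equation}

\begin{proposition}
\label{p:Bound}
We have \(\MM^nX=0\).
\end{proposition}

\begin{proof}
Let \(G=\Gal(\mathrm{F}_p^1(E)\vert\Q)\).
We identify \(X\) with the normal subgroup \(\Gal(\mathrm{F}_p^1(E)\vert E)\) of \(G\).
Since \(G/X\) is abelian, the commutator
\[
c(t)=x_0tx_0^{-1}t^{-1},\qquad t\in G_\Q,
\]
computed in \(G\), lies in \(X\).
The map \(c\) is a cocycle, and on \(X\) it is multiplication by \(T\).
The image of \(D_\ell\) in \(G\) is abelian,
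because its inertia group is tame of order \(p^r\) and \(\ell\equiv 1\pmod{p^r}\).
So \(c\) vanishes on \(D_\ell\).

We compare \(c\) with \(h\) by means of the cocycle \(u=(c,h):G_\Q\to X\oplus W\).
Let \(U\) be the \(\Lambda\)-span of its values, and let \(X^\prime\) be the projection of \(U\) to \(X\).
Then \(TX\subseteq X^\prime\).
By Lemma \ref{l:Gen}, \(U\) is generated by \(u(x_1),\ldots,u(x_g)\).
By (\ref{e:Values}) and Nakayama's lemma, \(U\) projects onto \(W\).
Lift each \(w_i\) to \(\tilde{w}_i\in U\), and define a \(\Lambda\)-linear map \(\phi:\Lambda^g\to U\) by
\begin{equation}
\label{e:Phi}
u(x_i)=\gamma^{j_i}\phi(e_i)-\pi T\tilde{w}_i.
\end{equation}
Then \(\phi\) is surjective, again by Nakayama's lemma.
Its composite with \(U\to W\) is the canonical projection, whose kernel is \(J\).
So (\ref{e:Values}) gives
\begin{equation}
\label{e:Approx}
u(y_i)\in\gamma^{j_i}\phi(Ye_i+TZe_i+J),\qquad
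u(\lambda)\in\phi(\sigma+T\Lambda^g+J).
\end{equation}

By (\ref{e:Local}), the images of \(x_i\) and \(y_i\) commute in \(G\), and they also commute in \(P\).
The equation \(u(x_iy_i)=u(y_ix_i)\) means that
\[
(\gamma^{\chi_r(y_i)}-1)\,u(x_i)=\pi\,u(y_i).
\]
Here \(\chi_r(y_i)\equiv 1\pmod{p^n}\) and \(\gamma^{p^n}-1\in\MM^n\).
With (\ref{e:Phi}), (\ref{e:Approx}), and \(T^2\Lambda^g\subseteq J\), it follows that
\begin{equation}
\label{e:RelApprox}
\phi(r_i)\in\pi\phi(J)+\MM^nU.
\end{equation}

Let \(\bar{X}=X^\prime/\MM^nX^\prime\), viewed as a quotient of \(\Lambda^g\) through \(\phi\).
Let \(\bar{\sigma}\) be the image of \(\sigma\) in \(\bar{X}\),
and let \(\mathcal{R}\) be the submodule generated by the images of the \(r_i\).
Since \(p^n\bar{X}=0\), the relations (\ref{e:RelApprox}) say that
\(\mathcal{R}\subseteq\pi\mathcal{R}+\pi T\Lambda\bar{\sigma}+\pi T^2\bar{X}\).
By Nakayama's lemma,
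\[
\mathcal{R}\subseteq\pi T\Lambda\bar{\sigma}+\pi T^2\bar{X}.
\]
From \(c(\lambda)=0\) and (\ref{e:Approx}) we get
\(\bar{\sigma}\in T\bar{X}+\mathcal{R}=T\bar{X}\).
Hence \(\mathcal{R}\subseteq\pi T^2\bar{X}\), and \(\bar{X}\) is admissible for \((Z,\sigma)\).

Stability now yields \(\MM^bX^\prime\subseteq\MM^nX^\prime\).
As \(n>b\), this forces \(\MM^bX^\prime=0\).
Finally, \(\MM^aX\subseteq TX\subseteq X^\prime\) by (\ref{e:Coinv}), and so \(\MM^{a+b}X=0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
Statement (1) was obtained in \S\ \ref{ss:Choice}.

By (\ref{e:Coinv}), the \(\Lambda\)-module \(X\) is generated by \(g-1\) elements.
So Proposition \ref{p:Bound} gives (2) for \(r\ge n\), with \(C=\lvert\Lambda/\MM^n\rvert^{g-1}\).
For \(r<n\), the group \(\Cl_p(Kk_r)\) is a quotient of \(\Cl_p(Kk_n)\),
since \(Kk_n\vert Kk_r\) is totally ramified at \(\ell\).

For (3), take \(r=n\).
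The norm map \(X\to A\), followed by the extension of classes \(A\to X\), is multiplication by
\[
\sum_{k=0}^{p^n-1}\gamma^k
=\prod_{j=0}^{n-1}\bigl(1+\gamma^{p^j}+\ldots+\gamma^{(p-1)p^j}\bigr)\in\MM^n.
\]
It is zero by Proposition \ref{p:Bound}.
Since the norm map is surjective, the extension of classes is zero.
\end{proof}

\begin{example}
For \(p\ge 5\) and any distinct primes \(q_1,\ldots,q_g\equiv 1\pmod{p}\),
the theorem applies to all \((p-1)^{g-1}\) cyclic fields of degree \(p\) and conductor \(q_1\cdots q_g\).
Their \(p\)-class groups have rank at least \(g-1\).

For \(p=3\), the hypothesis means that the R\'edei matrix has rank at least \(g-2\), by Remark \ref{r:Redei}.
For \(g=3\) it fails only if the three primes are cubic residues of each other.
For instance, it holds for the four cyclic cubic fields of conductor \(1729=7\cdot 13\cdot 19\),
since \(7\) is not a cube modulo \(13\).
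\end{example}

\begin{remark}
\label{r:Open}
Among the real cyclic fields of degree \(p\), three cases are not settled here.
\begin{enumerate}
\item
For \(p=3\) and non-cyclic \(\pi A\), our estimate of the sum (\ref{e:Mass}) is too weak.
The theorem holds for every such field which has a stable pair.
\item
If \(p\) ramifies in \(K\), the congruence \(\ell\equiv 1\pmod{p^2}\)
forces one coordinate of \(\sigma\) to vanish modulo \(\pi\),
so that \(\sigma\) can no longer be chosen freely.
\item
For \(p=2\), both the argument for (\ref{e:Res}) and Proposition \ref{p:Mass} break down.
\end{enumerate}
\end{remark}

\section{Appendix}
\label{s:Appendix}

We state here, in the form in which they were used, the results quoted from other sources.

\subsection{A theorem by Nazarova and Roiter}

The ring \(S=\OO[[\tau]]/(\pi\tau)\) is the fibre product
of the discrete valuation rings \(\OO\) and \(\F_p[[\tau]]\) over their common residue field \(\F_p\).
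Modules over such dyads were classified by Nazarova and Roiter \cite{NR},
with a correction in \cite{NRSB}; see also Levy \cite{Le}.
For two commuting operators on a vector space, the classification is due to Gelfand and Ponomarev \cite{GP}.
We need only the following part of it.

\begin{theorem}
\label{t:Dyad}
Every indecomposable \(S\)-module \(I\) of finite length is of one of the following two kinds.
\begin{enumerate}
\item
A \textit{string module} is attached to a possibly empty word in the letters \(\pi\) and \(\tau\).
Its length exceeds that of the word by one,
and the lengths of \(\pi I\) and \(\tau I\) are the numbers of occurrences of the two letters.
\item
A \textit{band module} is determined up to isomorphism by
a non-periodic cyclic word in \(\pi\) and \(\tau\) which contains both letters,
together with a power of a monic irreducible polynomial over \(\F_p\) with non-zero constant term.
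If the word has length \(n\) and this power has degree \(d\), then \(I\) has length \(nd\).
\end{enumerate}
\end{theorem}

\subsection{Class field theory and duality}

\begin{theorem}
\label{t:CFT}
(see \cite[Ch. 13, \S\ 4]{La} and \cite[\S\ 13.3]{Wa})
\begin{enumerate}
\item
Let \(K\) be a cyclic field of odd prime degree \(p\) with \(g\) ramified primes.
The group of ideal classes fixed by \(\Gal(K\vert\Q)\) has order \(p^{g-1}\)
and is generated by the classes of the ramified prime ideals.
\item
Let \(E\vert F\) be a cyclic \(p\)-extension of number fields, \(p\) odd, with generator \(\gamma\).
Suppose that exactly one prime of \(F\) ramifies in \(E\), and that it is totally ramified.
Then the norm induces an isomorphism \(\Cl_p(E)/(\gamma-1)\Cl_p(E)\simeq\Cl_p(F)\).
In particular, \(\Cl_p(E)\) is trivial if \(\Cl_p(F)\) is trivial.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{t:PT}
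(Poitou and Tate, see \cite[Ch. VII, \S\ 2, and Ch. VIII, \S\ 6]{NSW})
Let \(B\) be a finite \(G_\Q\)-module annihilated by \(p^\nu\), \(p\) odd,
and let \(B^\ast=\Hom(B,\mu_{p^\nu})\).
\begin{enumerate}
\item
The groups of everywhere locally trivial classes
in \(H^2(G_\Q,B)\) and in \(H^1(G_\Q,B^\ast)\) are dual to each other.
\item
Let \(\Sigma\) be a finite set of places containing \(p\), \(\infty\),
and the primes at which \(B\) is ramified, and let \(\ell\notin\Sigma\) be a prime.
An element \((d_v)\) of
\[
\bigoplus_{v\in\Sigma}H^1(\Q_v,B)\ \oplus\ H^1(\Q_\ell,B)/H^1_{\mathrm{ur}}(\Q_\ell,B)
\]
comes from \(H^1(G_{\Sigma\cup\{\ell\}},B)\) if and only if
\(\sum_{v\in\Sigma\cup\{\ell\}}\inv_v(d_v\cup\alpha)=0\) for all \(\alpha\in H^1(G_\Sigma,B^\ast)\).
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Bo}
S. Bosca,
\textit{Principalization of ideals in abelian extensions of number fields},
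Int. J. Number Theory \textbf{5} (2009), 527--539.

\bibitem{GP}
I. M. Gelfand and V. A. Ponomarev,
\textit{Indecomposable representations of the Lorentz group},
Russian Math. Surveys \textbf{23} (1968), no. 2, 1--58.

\bibitem{Gr1}
G. Gras,
\textit{Principalisation d'id\'eaux par extensions absolument ab\'eliennes},
J. Number Theory \textbf{62} (1997), 403--421.

\bibitem{Gr2}
G. Gras,
\textit{Algebraic norm and capitulation of \(p\)-class groups in ramified cyclic \(p\)-extensions},
Math. Comp. \textbf{94} (2025).

\bibitem{GM}
G. Gras and A. Munnier,
\textit{Extensions cycliques \(T\)-totalement ramifi\'ees},
Publ. Math. Besan\c{c}on, 1998.

\bibitem{Gb}
R. Greenberg,
\textit{On the Iwasawa invariants of totally real number fields},
Amer. J. Math. \textbf{98} (1976), 263--284.

\bibitem{He}
M. Heymann,
\textit{Comments on ``Pole assignment in multi-input controllable linear systems''},
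IEEE Trans. Automat. Control \textbf{13} (1968), 748--749.

\bibitem{Ja}
J.-F. Jaulent,
\textit{Principalisation ab\'elienne des groupes de classes logarithmiques},
Funct. Approx. Comment. Math. \textbf{61} (2019), 257--275.

\bibitem{Ko}
H. Koch,
\textit{Galois theory of \(p\)-extensions},
Springer, Berlin, 2002.

\bibitem{Ku}
M. Kurihara,
\textit{On the ideal class groups of the maximal real subfields of number fields with all roots of unity},
J. Eur. Math. Soc. \textbf{1} (1999), 35--49.

\bibitem{La}
S. Lang,
\textit{Cyclotomic fields I and II},
Springer, New York, 1990.

\bibitem{Le}
L. S. Levy,
\textit{Mixed modules over \(\Z G\), \(G\) cyclic of prime order, and over related Dedekind pullbacks},
J. Algebra \textbf{71} (1981), 62--114.

\bibitem{NR}
L. A. Nazarova and A. V. Roiter,
\textit{Finitely generated modules over a dyad of two local Dedekind rings,
and finite groups with an abelian normal divisor of index \(p\)},
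Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 65--89.

\bibitem{NRSB}
L. A. Nazarova, A. V. Roiter, V. V. Sergeichuk, and V. M. Bondarenko,
\textit{Application of modules over a dyad to the classification of finite \(p\)-groups
possessing an abelian subgroup of index \(p\) and of pairs of mutually annihilating operators},
Zap. Nauchn. Sem. LOMI \textbf{28} (1972), 69--92.

\bibitem{NSW}
J. Neukirch, A. Schmidt, and K. Wingberg,
\textit{Cohomology of number fields},
2nd ed., Springer, Berlin, 2008.

\bibitem{Ra}
R. Ramakrishna,
\textit{Lifting Galois representations},
Invent. Math. \textbf{138} (1999), 537--562.

\bibitem{Wa}
L. C. Washington,
\textit{Introduction to cyclotomic fields},
2nd ed., Springer, New York, 1997.

\end{thebibliography}

\end{document}
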